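\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{d^{\ast}}

\title{Short proofs of the density and structure theorems\\ for $k$-product-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Illingworth, Michel, and Scott found the largest upper Banach density of a $k$-product-free set in a free semigroup or free group. In the semigroup they also classified the densest strongly $k$-product-free sets and, for $k\notin\{3,5,7,13\}$, the densest $k$-product-free sets. We give short, self-contained proofs of all these results from one pigeonhole lemma. The proofs treat the semigroup and the group together, so they also extend both classifications to the free group, as those authors conjectured.
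\end{abstract}

\section{Introduction}

Let $k\ge2$. A set $S$ in a semigroup is \emph{$k$-product-free} if it contains no product of $k$ of its own elements, with repetition allowed. It is \emph{strongly $k$-product-free} if it is $\ell$-product-free whenever $2\le\ell\le k$. One would like to know how large such a set can be and which sets are largest. For $k=2$, Green and Ruzsa~\cite{GR} found the maximum size in every finite abelian group, while Gowers~\cite{Gow} showed that in other finite groups the maximum density can be arbitrarily small. In the positive integers, \L uczak and Schoen~\cite{LS} proved the conjecture of Calkin and Erd\H os~\cite{CE} that the maximum density of a $k$-sum-free set is $1/\rho(k)$, where $\rho(k)$ is the least positive integer not dividing $k-1$.

In this paper $F$ is either the free semigroup (including the empty word) or the free group on a finite non-empty alphabet. Size is measured by the upper Banach density $\db$, which gives every word length the same total weight (see Section~\ref{sec:density}). The density problem has the following answer.

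\begin{theorem}\label{thm:density}
Let $k\ge2$ and $S\subset F$.
\begin{enumerate}
\item[\textup{(a)}] If $S$ is strongly $k$-product-free, then $\db(S)\le1/k$.
\item[\textup{(b)}] If $S$ is $k$-product-free, then $\db(S)\le1/\rho(k)$.
\end{enumerate}
\end{theorem}

The case $k=2$ in the semigroup is due to Leader, Letzter, Narayanan, and Walters~\cite{LLNW}. Ortega, Ru\'e, and Serra~\cite{ORS}, working with upper asymptotic density, proved (a) and conjectured (b). The full theorem is due to Illingworth, Michel, and Scott~\cite{IMS}, who also proved the next two results when $F$ is the free semigroup. A homomorphism $F\to\Z/q\Z$ amounts to labelling the letters by residues and adding the labels along each word, which is how the results are phrased in~\cite{IMS}.

\begin{theorem}\label{thm:strong}
Let $k\ge2$, and let $S\subset F$ be strongly $k$-product-free with $\db(S)=1/k$. Then some homomorphism $\varphi\colon F\to\Z/k\Z$ sends every word of $S$ to $1$.
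\end{theorem}

\begin{theorem}\label{thm:weak}
Let $k\ge2$ with $k\notin\{3,5,7,13\}$, and let $S\subset F$ be $k$-product-free with $\db(S)=1/\rho(k)$. Then some homomorphism $\varphi\colon F\to\Z/\rho(k)\Z$ sends every word of $S$ to $1$.
\end{theorem}

We give short proofs of these three theorems, which together contain the four main results of~\cite{IMS} (Theorems 1.4, 1.6, 1.7, and 1.8 there). The free group cases of Theorems~\ref{thm:strong} and~\ref{thm:weak} were conjectured in \cite[Conjecture~9.3 and the comments after it]{IMS} and, to our knowledge, are new.

Several ingredients come from earlier work. Comparing translates of $S$ is the method of~\cite{LS}. Passing to a subtree in which $S$ is almost as dense as possible is done in~\cite{ORS} and~\cite{IMS}. From~\cite{IMS} we also take the additive limit density, Observation~\ref{obs:uniform}, the intersections of powers of $S$, and the extremal choice that begins the proof of Proposition~\ref{prop:short}. Lemma~\ref{lem:average} says that the limit density is a stationary mean. Such means and their harmonic functions are standard in the theory of random walks, and Bj\"orklund and Fish~\cite{BF} used them to study product sets. The equivalence relation in Section~\ref{sec:strong} is the Myhill--Nerode relation~\cite{Ner}, taken modulo null sets.

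The main simplification is Lemma~\ref{lem:pigeon}. The corresponding pigeonhole principle in \cite[Lemma~3.7]{IMS} requires $S$ to be equally dense in all subtrees, so the density theorem needs a separate argument there. That argument covers most of $S$ using nested sequences of prefix-free sets, called steeplechases, and is then reworked for the group. Our lemma chooses single words instead of covers, needs no uniformity, and is unaffected by cancellation. A second simplification is Proposition~\ref{prop:short}, which supplies the arithmetic for both density and structure, so that no value of $k$ needs separate treatment in Theorem~\ref{thm:density}.

Section~\ref{sec:density} sets up the density, and Section~\ref{sec:rich} proves the pigeonhole lemma and states a stronger form of Theorem~\ref{thm:density}. We deduce Theorems~\ref{thm:strong} and~\ref{thm:weak} from that form in Sections~\ref{sec:strong} and~\ref{sec:weak}, and prove it in Section~\ref{sec:proof}. Section~\ref{sec:open} records two remaining questions.

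\section{Density}\label{sec:density}

Write $e$ for the empty word, $|w|$ for the length of $w$, and $F(n)$ for the set of words of length $n$. In the group, words are reduced and multiplication includes cancellation. For $B\subset F$ and a finite interval $I$ of positive integers, put
\[
\mu_n(B)=\frac{|B\cap F(n)|}{|F(n)|},\qquad
d^I(B)=\frac1{|I|}\sum_{n\in I}\mu_n(B),\qquad
\db(B)=\limsup_{|I|,\,\min I\to\infty}d^I(B).
\]
We write $AB=\{ab: a\in A,\ b\in B\}$, and $B^j$ for the $j$-fold product. In both the semigroup and the group, we define
\[
w^{-1}B=\{y\in F: wy\in B\},\qquad Bw^{-1}=\{y\in F: yw\in B\}.
\]
Thus $(uw)^{-1}B=w^{-1}(u^{-1}B)$.

From now on fix $S\subset F$. Choose intervals $I_j$ with $|I_j|\to\infty$, $\min I_j\to\infty$, and $d^{I_j}(S)\to\db(S)$. Let $m(B)$ be the limit of $d^{I_j}(B)$ along a fixed non-principal ultrafilter. Then $m$ is a finitely additive probability measure on all subsets of $F$, and $m(S)=\db(S)$. Although $m$ need not be invariant under translation, it is invariant on average.

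\begin{lemma}\label{lem:average}
For every $B\subset F$ and $\ell\ge0$,
\[
m(B)=\frac1{|F(\ell)|}\sum_{w\in F(\ell)}m(w^{-1}B)
=\frac1{|F(\ell)|}\sum_{w\in F(\ell)}m(Bw^{-1}).
\]
In particular, if $m(B)=0$, then $m(w^{-1}B)=m(Bw^{-1})=0$ for all $w\in F$.
\end{lemma}

\begin{proof}
Let $n>\ell$, and choose $w\in F(\ell)$ and $y\in F(n)$ uniformly and independently. Conditional on its length, $wy$ is uniformly distributed. This is clear in the semigroup. In the group, the number of pairs with $wy=z$ is the number of vertices of the Cayley tree at distance $\ell$ from $e$ and $n$ from $z$. As the tree is regular, this number depends only on $|z|$.

The difference $|wy|-n$ is determined by $w$ and the first $\ell$ letters of $y$, so the probability $p_t$ that it equals $t$ does not depend on $n$. Hence
\[
\frac1{|F(\ell)|}\sum_{w\in F(\ell)}\mu_n(w^{-1}B)=\sum_{t=-\ell}^{\ell}p_t\,\mu_{n+t}(B).
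\]
Average over $n\in I_j$ and take the limit. Since $|d^{I_j+t}(B)-d^{I_j}(B)|\le\ell/|I_j|$, this gives the first equality. The second is symmetric.
\end{proof}

\section{Relative density and rich sets}\label{sec:rich}

In the semigroup, $m(w^{-1}S)$ is the relative density of $S$ among the words that begin with $w$. In either setting, define the \emph{sup density} $M$ of $S$ and the \emph{deficit} $g(w)$ of a word $w$ by
\[
M=\sup_{w\in F}m(w^{-1}S),\qquad g(w)=M-m(w^{-1}S).
\]
Then $g\ge0$ and $\inf g=0$. Taking $w=e$ shows that $\db(S)\le M$, so the following result, proved in Section~\ref{sec:proof}, contains Theorem~\ref{thm:density}.

\begin{theorem}\label{thm:sup}
Let $k\ge2$.
\begin{enumerate}
\item[\textup{(a)}] If $S$ is strongly $k$-product-free, then $M\le1/k$.
\item[\textup{(b)}] If $S$ is $k$-product-free, then $M\le1/\rho(k)$.
\end{enumerate}
\end{theorem}

Lemma~\ref{lem:average}, applied to $u^{-1}S$, shows that the deficit is harmonic: for all $u\in F$ and $\ell\ge0$,
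\begin{equation}\label{eq:harmonic}
g(u)=\frac1{|F(\ell)|}\sum_{w\in F(\ell)}g(uw).
\end{equation}
Keeping only one term of the sum gives the Harnack inequality
\begin{equation}\label{eq:harnack}
g(uw)\le|F(|w|)|\,g(u)\qquad\text{for all }u,w\in F.
\end{equation}
With $u=e$, we obtain the following.

\begin{observation}\label{obs:uniform}
If $\db(S)=M$, then every word has deficit $0$.
\end{observation}

In general there may be no word of deficit $0$, but words of small deficit will serve as well.

\begin{definition}
A set $B\subset F$ is \emph{rich} if for every $\varepsilon>0$ it contains a word $b$ with $g(b)<\varepsilon$.
\end{definition}

Rich sets are non-empty, and their supersets are rich. By \eqref{eq:harnack}, if $B$ is rich, then so is $Bw$ for each fixed word $w$. In particular, $B^d$ is rich for all $d\ge1$. We can now prove the pigeonhole lemma. It turns one rich set into another, which will allow us to iterate it.

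\begin{lemma}\label{lem:pigeon}
Let $r$ be a positive integer with $M>1/(r+1)$. Then $S$ is rich. Moreover, for every rich set $B$ there is $j\in\{1,\dots,r\}$ such that $S\cap B^jS$ is rich.
\end{lemma}

\begin{proof}
If a set $C$ is not rich, then $g\ge\delta$ on $C$ for some $\delta>0$. By \eqref{eq:harmonic}, $g(u)\ge\delta\mu_\ell(u^{-1}C)$ for every $\ell$, and so
\begin{equation}\label{eq:markov}
m(u^{-1}C)\le g(u)/\delta\qquad\text{for all }u\in F.
\end{equation}
For $C=S$ this fails when $g(u)$ is small enough, since the left side is $M-g(u)$. So $S$ is rich.

Now suppose that none of the sets $S\cap B^jS$ with $1\le j\le r$ is rich. Their union $C$ is not rich either, so it satisfies \eqref{eq:markov} for some $\delta>0$. Let $\varepsilon>0$ and choose $u_0$ with $g(u_0)<\varepsilon$. For $i=1,\dots,r$ in turn, use the richness of $Bu_{i-1}$ to choose $u_i\in Bu_{i-1}$ with $g(u_i)<\varepsilon$.

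Each of the $r+1$ sets $A_i=u_i^{-1}S$ has measure greater than $M-\varepsilon$. If $i<j$ and $y\in A_i\cap A_j$, then $u_jy$ lies both in $S$ and in $B^{j-i}u_iy\subset B^{j-i}S$. Thus $A_i\cap A_j\subset u_j^{-1}C$, and \eqref{eq:markov} gives $m(A_i\cap A_j)\le\varepsilon/\delta$. Therefore
\[
1\ge m(A_0\cup\dots\cup A_r)\ge(r+1)(M-\varepsilon)-\binom{r+1}2\frac\varepsilon\delta.
\]
Letting $\varepsilon\to0$ gives $M\le1/(r+1)$, a contradiction.
\end{proof}

\section{Structure of strongly $k$-product-free sets}\label{sec:strong}

Here we deduce Theorem~\ref{thm:strong} from Theorem~\ref{thm:sup}(a). Let $S$ be strongly $k$-product-free with $\db(S)=1/k$. Then $M=1/k$, so by Observation~\ref{obs:uniform} every set $w^{-1}S$ has measure $1/k$.

If the theorem is true, then the label of $w$ can be read off from $w^{-1}S$. We therefore write $A\approx B$ when $m(A\mathbin{\triangle}B)=0$, and $u\sim v$ when $u^{-1}S\approx v^{-1}S$. Both are equivalence relations, and the classes of $\sim$ will be the fibres of $\varphi$. By Lemma~\ref{lem:average}, $A\approx B$ implies $w^{-1}A\approx w^{-1}B$, so
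\begin{equation}\label{eq:right}
u\sim v\quad\Longrightarrow\quad uw\sim vw\quad\text{for all }w\in F.
\end{equation}
If $p\in S\cup\dots\cup S^{k-1}$, then $uy$ and $puy$ cannot both lie in $S$. Hence, for all such $p$ and all $u\in F$,
\begin{equation}\label{eq:disjoint}
(pu)^{-1}S\cap u^{-1}S=\varnothing,\qquad\text{and in particular}\qquad pu\not\sim u.
\end{equation}
We start by identifying the class $H=\{y\in F: y\sim e\}$.

\begin{proposition}\label{prop:kernel}
We have $S^k\subset H$, and $s^{-1}S\approx H$ for every $s\in S$.
\end{proposition}

\begin{proof}
Given $s_1,\dots,s_k\in S$, put $A_0=S$ and $A_i=(s_i\cdots s_1)^{-1}S$. By \eqref{eq:disjoint}, the sets $A_0,\dots,A_{k-1}$ are pairwise disjoint. Each has measure $1/k$, so they partition $F$ up to a null set. The same holds for $A_1,\dots,A_k$. Hence $A_k\approx A_0$, which proves that $S^k\subset H$.

Now take every $s_i$ equal to $s$. We see that for each $y$ outside a null set there is exactly one $i\in\{1,\dots,k\}$ with $s^iy\in S$. Since $s^k\sim e$, for such $y$ and $i$ we obtain from \eqref{eq:right} that
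\begin{equation}\label{eq:typical}
y\sim s^ky=s^{k-i}(s^iy)\in S^{k-i+1}.
\end{equation}
If $i=1$, this shows that $y\in H$. If $i>1$, then $y\notin H$ by \eqref{eq:disjoint} with $u=e$. So, outside a null set, $y\in H$ if and only if $sy\in S$.
\end{proof}

This lets us multiply equivalent words on the left by elements of $S$.

\begin{proposition}\label{prop:left}
If $u\sim v$ and $s,t\in S$, then $su\sim tv$.
\end{proposition}

\begin{proof}
By \eqref{eq:right}, $uy\in H$ if and only if $vy\in H$. Proposition~\ref{prop:kernel} now gives
\[
(su)^{-1}S=u^{-1}(s^{-1}S)\approx u^{-1}H=v^{-1}H\approx v^{-1}(t^{-1}S)=(tv)^{-1}S.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Fix $s\in S$. By Proposition~\ref{prop:left} and induction on $j$, every word of $S^j$ is equivalent to $s^j$. So, by \eqref{eq:typical}, every word outside some null set is equivalent to a power of $s$.

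In fact this holds for every word $w$. Indeed, $H\subset(Hw)w^{-1}$ and $m(H)=1/k$, so $m(Hw)>0$ by Lemma~\ref{lem:average}. Thus some word of $Hw$ is equivalent to a power of $s$, and all words of $Hw$ are equivalent to $w$ by \eqref{eq:right}.

Since $s^k\sim e$, it follows from \eqref{eq:right} and \eqref{eq:disjoint} that $s^i\sim s^j$ exactly when $i\equiv j\pmod k$. We may therefore define $\varphi\colon F\to\Z/k\Z$ by setting $\varphi(w)=i$ when $w\sim s^i$, where $i\ge0$. Every word of $S$ is sent to $1$. Finally, if $u\sim s^i$ and $v\sim s^j$, then $uv\sim s^iv\sim s^{i+j}$ by \eqref{eq:right} and $i$ applications of Proposition~\ref{prop:left}. So $\varphi$ is a homomorphism.
\end{proof}

\section{Structure of $k$-product-free sets}\label{sec:weak}

Let $S$ be $k$-product-free and write $\rho=\rho(k)$. As in~\cite{IMS}, we prove Theorem~\ref{thm:weak} by showing that an extremal $S$ is strongly $\rho$-product-free. We use neither extremality nor Theorem~\ref{thm:sup} until the last proof of this section, so the earlier results remain available in Section~\ref{sec:proof}.

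\begin{definition}
A finite set $L$ of non-negative integers is \emph{good} if the set
\[
S_L=S\cap\bigcap_{i\in L}S^{i+1}
\]
is rich.
\end{definition}

A good set stays good if we remove elements or insert $0$. No good set contains $k-1$, because $S\cap S^k=\varnothing$. In this language the pigeonhole lemma reads as follows.

\begin{lemma}\label{lem:shift}
Let $r,d$ be positive integers with $M>1/(r+1)$, and let $L$ be good. Then there is $a\in\{d,2d,\dots,rd\}$ such that
\[
\{a+i_1+\dots+i_a: i_1,\dots,i_a\in L\cup\{0\}\}
\]
is good. In particular, $a+L$ is good.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:pigeon}, with $B=(S_L)^d$, gives $a\in\{d,2d,\dots,rd\}$ such that $S\cap(S_L)^aS$ is rich. For any $i_1,\dots,i_a\in L\cup\{0\}$, we have
\[
(S_L)^aS\subset S^{i_1+1}\cdots S^{i_a+1}S=S^{a+i_1+\dots+i_a+1}.\qedhere
\]
\end{proof}

The lemma lets us slide a good set upwards in steps of size at most $rd$. A block of $r$ consecutive multiples of $d$ is too long to jump over a multiple of $d$ in this way. This is the idea behind the next proof.

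\begin{proposition}\label{prop:short}
Let $r\le\rho$ be a positive integer with $M>1/(r+1)$ and $r(r-1)\le k-1$. Then no good set contains any of $1,\dots,r-1$.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $d\in\{1,\dots,r-1\}$ be largest such that $\{d\}$ is good. As $d<\rho$, it divides $k-1$. Hence there is a largest $t\ge1$ such that $\{0,d,\dots,td\}$ is good. By Lemma~\ref{lem:shift}, the progression
\[
\{a,\ a+d,\ \dots,\ a+atd\}
\]
is good for some $a\in\{d,2d,\dots,rd\}$. If $a=d$, then $\{0,d,\dots,(t+1)d\}$ is good, contrary to the choice of $t$. So $a>d$, and the choice of $d$ forces $a\ge r$. The progression therefore has at least $r$ terms. Writing $P=\{0,d,\dots,(r-1)d\}$, we conclude that $a+P$ is good. Also $a\le rd\le k-1$.

Let $b\le k-1$ be the largest multiple of $d$ for which $b+P$ is good. Since $k-1$ is a multiple of $d$ that does not lie in $b+P$, we have $b+rd\le k-1$. But Lemma~\ref{lem:shift} gives $a'\in\{d,2d,\dots,rd\}$ such that $a'+b+P$ is good, contrary to the choice of $b$.
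\end{proof}

We would like to take $r=\rho$. This is the only source of the exceptions in Theorem~\ref{thm:weak}.

\begin{lemma}\label{lem:rho}
If $k-1<\rho(\rho-1)$, then $k\in\{2,3,5,7,13\}$.
\end{lemma}

\begin{proof}
If $\rho=2$, then $k=2$. If $\rho=3$, then $k-1$ is even and less than $6$, so $k\in\{3,5\}$. If $\rho\ge4$, then $k-1$ is a multiple of $(\rho-1)(\rho-2)$ that is less than $\rho(\rho-1)\le2(\rho-1)(\rho-2)$. Hence
\[
k-1=(\rho-1)(\rho-2)=\rho(\rho-3)+2.
\]
As $\rho-3$ divides $k-1$, it divides $2$. So $\rho\in\{4,5\}$ and $k\in\{7,13\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The case $k=2$ is part of Theorem~\ref{thm:strong}, so by Lemma~\ref{lem:rho} we may assume that $\rho(\rho-1)\le k-1$. Theorem~\ref{thm:sup}(b) gives $M=\db(S)=1/\rho$, so every non-empty set is rich by Observation~\ref{obs:uniform}. Proposition~\ref{prop:short} with $r=\rho$ now says that $S\cap S^{d+1}=\varnothing$ for $1\le d\le\rho-1$. Thus $S$ is strongly $\rho$-product-free, and Theorem~\ref{thm:strong} applies.
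\end{proof}

\section{Density of (strongly) $k$-product-free sets}\label{sec:proof}

It remains to prove Theorem~\ref{thm:sup}, and with it Theorem~\ref{thm:density}.

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
(a) If $M>1/k$, then Lemma~\ref{lem:pigeon}, with $r=k-1$ and $B=S$, shows that $S$ meets one of $S^2,\dots,S^k$. So $S$ is not strongly $k$-product-free.

(b) Suppose that $S$ is $k$-product-free and $M>1/\rho(k)$, and put $r=\rho(k)-1$. Each of $1,\dots,r$ divides $k-1$. Consecutive integers are coprime, so $r(r-1)\le k-1$ and Proposition~\ref{prop:short} applies.

The set $\{0\}$ is good, since $S$ is rich by Lemma~\ref{lem:pigeon}. As $r$ divides $k-1$, there is a largest $t\ge0$ such that $L=\{0,r,\dots,tr\}$ is good. Lemma~\ref{lem:shift} with $d=1$ gives $a\in\{1,\dots,r\}$ such that $a+L$ is good. This set contains $a$, so $a=r$ by Proposition~\ref{prop:short}. But then $\{0,r,\dots,(t+1)r\}$ is good, contrary to the choice of $t$.
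\end{proof}

\section{Open problems}\label{sec:open}

Two problems from \cite[Section~9]{IMS} are not settled here. The first is to classify the extremal $k$-product-free sets when $k\in\{3,5,7,13\}$. For $k=5,7,13$, the conclusion of Theorem~\ref{thm:weak} is conjectured to hold. It would follow, in the group as well as the semigroup, from the conclusion of Proposition~\ref{prop:short} with $r=\rho(k)$. For $k=3$ there are other extremal sets, such as the positive integers congruent to $1$ or $2$ modulo $6$.

The second is stability. If a $2$-product-free set has density close to $1/2$, must all but a set of small density be sent to $1$ by some homomorphism $F\to\Z/2\Z$?

\end{document}
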